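# A Short Proof That CSPs on High-Dimensional Expanders Are Easy to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alev, Jeronimo and Tulsiani [FOCS 2019] proved that MAX $k$-CSP over an alphabet of size $q$ can be approximated to additive error $\varepsilon$ by $q^{O(k)}(k/\varepsilon)^{O(1)}$ levels of the sum-of-squares hierarchy, when the constraints form a $\gamma$-high-dimensional expander with $\gamma\le\varepsilon^{O(1)}(kq)^{-O(k)}$.

We give a short, self-contained proof for the same rounding algorithm. The main step shows that the other variables of a constraint predict a given variable hardly better than the variables of an independent constraint do. The proof also improves the parameters: $O(k^3q/\varepsilon^2)$ levels suffice whenever $\gamma\le\varepsilon^2/(2k^{5/2}q^{(k+1)/2})$. A variant recovers the extension to hypergraphs of low threshold rank.

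## 1 Introduction

Expansion of the constraint graph makes a 2-CSP easy to approximate. Barak, Raghavendra and Steurer [BRS11] showed this by conditioning a solution of the Sum-of-Squares (SoS) hierarchy on a few variables and then rounding all variables independently. Alev, Jeronimo and Tulsiani [AJT19] extended the result to $k$-CSPs on high-dimensional expanders. Their proof splits a constraint recursively, shows that each split defines an expanding graph on faces (a *swap walk*), and applies the analysis of [BRS11] to all these graphs. We ask:

> *Can the rounding be analyzed directly from the expansion of the links?*

**High-dimensional expanders and our results.** Following Dinur and Kaufman [DK17], a complex is a $\gamma$-HDX if the graph of each of its links has second singular value at most $\gamma$. We prove the following.

**Theorem 1.1.** *Let $k,q\ge2$ and $0<\varepsilon\le1$. Let $\mathfrak I$ be a weighted instance of MAX $k$-CSP over $[q]$ whose constraint complex is a $\gamma$-HDX with*
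$$\gamma\le\frac{\varepsilon^2}{2k^{5/2}q^{(k+1)/2}}.$$
*Then propagation rounding of at most $3k^3q/\varepsilon^2$ levels of the SoS hierarchy gives an assignment of value at least $\mathsf{OPT}(\mathfrak I)-\varepsilon$, both in expectation and with probability at least $1/2$.*

**Remark 1.2.** This contains the main theorem of [AJT19] (Theorem 1.1 there, made precise in Theorem 6.3 and Corollary 6.4). That theorem assumes $\gamma=O(\varepsilon^4/(k^{k+8}2^{6k}q^{2k}))$ and uses $k^5q^{O(k)}/\varepsilon^4$ levels. Here the number of levels is polynomial in $k$.

**Our techniques.** The spectral part of [AJT19] has already been shortened, by Dikstein and Dinur [DD19] in independent work and by Gur, Lifshitz and Liu [GLL22]. The simplest earlier proof that we know inserts their bounds into the rounding analysis of [AJT19]. It still uses a splitting tree, the local-to-global lemma of [BRS11] for face-valued variables, a potential summed over all levels of the complex, and a count of the rounds in which some node of the tree is badly correlated.

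We replace these by one inequality, Lemma 5.4. The conditional collision probability of a vertex given a face is an inner product of two matrices, one depending only on the face and one only on the vertex. Expander mixing therefore lets us replace the face by an independent one. Conditioning on an independent face is just the next round of the algorithm, so the errors telescope. Only one walk is involved, and its mixing follows from a few lines about a martingale.

**High-dimensional threshold rank.** Section 6 gives a similar proof for the splittable instances of [AJT19]. It is not needed for Theorem 1.1. We do not revisit their application to local Hamiltonians.

**Other related work.** Several ingredients are borrowed.

- The algorithm is that of [AJT19], following [BRS11]. Telescoping a variance potential, and tensoring SDP vectors to represent squared correlations, come from [BRS11].
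- Guruswami and Sinop [GS11, GS12] expressed conditional variances through the projection onto the span of the seed vectors. We use their projection for a varying face, and treat it as a matrix-valued function on the complex.
- The bound in Lemma 4.1 is known. It is a case of [GLL22, Lemma 3.3]; see also [DD19] and the refinement in [AP23]. Our proof is the usual localization to links (Garland's method), written as a martingale.
- Separating one variable at a time is familiar from work on dense CSPs [YZ14, MR17].

The contribution here is Lemma 5.4 and the direct analysis it permits.

In other directions, weak regularity lemmas give near-linear time algorithms for splittable instances [JST21, Jer23]. Anderson, Manohar and Xu [AMX26] study correlation rounding for Boolean predicates on certifiably expanding hypergraphs, with an error that depends on the Fourier $\ell_1$ norm of the predicate.

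## 2 Preliminaries and Notation

### 2.1 Linear Algebra

We regard real matrices as Euclidean vectors, with $\langle P,Q\rangle=\operatorname{Tr}(P^\top Q)$ and the Frobenius norm. Thus $\langle xx^\top,yy^\top\rangle=\langle x,y\rangle^2$, and an orthogonal projection of rank $d$ has norm $\sqrt d$.

### 2.2 High-Dimensional Expanders

Let $\Pi_k$ be a distribution on $k$-subsets of $[n]$. Throughout, $(v_1,\dots,v_k)$ lists a sample $\mathfrak a\sim\Pi_k$ in uniformly random order, and
$$\mathfrak s:=\{v_1,\dots,v_{k-1}\},\qquad v:=v_k.$$
Let $\Pi_i$ be the law of $\{v_1,\dots,v_i\}$ and $X(i)$ its support. The sets in $X(0),\dots,X(k)$ are the faces of a weighted simplicial complex $X$.

For $A\in X(i)$ with $0\le i\le k-2$, the *link graph* of $A$ gives each pair $\{x,y\}$ outside $A$ a weight proportional to $\Pi_{i+2}(A\cup\{x,y\})$. Equivalently, given that $v_1,\dots,v_i$ list $A$, the pair $(v_{i+1},v_{i+2})$ is a random directed edge of this graph. Let $\mathsf W_A$ be its random walk operator.

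**Definition 2.1 ([DK17]).** $X$ is a *$\gamma$-HDX* if every $\mathsf W_A$ has second singular value at most $\gamma$.

In other words, with expectations under the stationary measure of the link,
$$\mathbb E\|\mathsf W_Af-\mathbb Ef\|^2\le\gamma^2\,\mathbb E\|f-\mathbb Ef\|^2\le\gamma^2\,\mathbb E\|f\|^2. \tag{1}$$
This holds for real-valued $f$, and hence for vector-valued $f$ by summing over coordinates.

### 2.3 Constraint Satisfaction Problems

An instance $\mathfrak I$ consists of a distribution $\Pi_k$ and an arbitrary constraint $\mathcal C_{\mathfrak a}\subseteq[q]^{\mathfrak a}$ for each $\mathfrak a\in X(k)$. We call $X$ its *constraint complex*. The value of $\eta\in[q]^n$ is $\mathsf{SAT}(\eta)=\Pr_{\mathfrak a\sim\Pi_k}[\eta|_{\mathfrak a}\in\mathcal C_{\mathfrak a}]$, and $\mathsf{OPT}(\mathfrak I)$ is the largest value.

### 2.4 Sum-of-Squares Relaxations and Local PSD Ensembles

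An *$L$-local ensemble* $\mathbf Y$ specifies a distribution $\{\mathbf Y_A\}$ on $[q]^A$ for each $A\subseteq[n]$ with $|A|\le L$, consistently under taking marginals. Any calculation involving at most $L$ variables thus takes place in a true probability space. Juxtaposed distributions denote their product.

The ensemble is *PSD* if the following holds whenever $\mathbf Y'$ is obtained by conditioning on an event $\mathbf Y_S=\eta_S$ of positive probability, with $|S|\le L-2$: the covariance matrix of the indicators $\mathbf 1[\mathbf Y'_A=\alpha]$, for $|A|\le(L-|S|)/2$, is positive semidefinite.

Adding the outer product of the means shows that the second moment matrix is also positive semidefinite. So if $|S|\le L-2k$, there are vectors $u_{A,\alpha}$ with
$$\langle u_{A,\alpha},u_{B,\beta}\rangle=\Pr[\mathbf Y'_A=\alpha,\ \mathbf Y'_B=\beta]\qquad(|A|,|B|\le k). \tag{2}$$

We use only the standard description of the hierarchy [BRS11, AJT19]: an optimal solution at level $L\ge k$ gives an $L$-local PSD ensemble with
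$$\mathbb E_{\mathfrak a}\Pr[\mathbf Y_{\mathfrak a}\in\mathcal C_{\mathfrak a}]\ge\mathsf{OPT}(\mathfrak I). \tag{3}$$

For $|A\cup B|\le L$, define the *conditional collision probability*
$$\operatorname{col}(B\mid A):=\mathbb E_{\mathbf Y_A}\big\|\{\mathbf Y_B\mid\mathbf Y_A\}\big\|_2^2\in[0,1].$$
We write $\operatorname{col}'$ for the same quantity in $\mathbf Y'$, and identify a vertex with its singleton. If $A\subseteq A^+$ and $|A^+\cup B|\le L$, then the vector $\{\mathbf Y_B\mid\mathbf Y_A\}$ is the conditional expectation of $\{\mathbf Y_B\mid\mathbf Y_{A^+}\}$ given $\mathbf Y_A$. By Pythagoras,
$$\operatorname{col}(B\mid A^+)-\operatorname{col}(B\mid A)=\mathbb E\big\|\{\mathbf Y_B\mid\mathbf Y_{A^+}\}-\{\mathbf Y_B\mid\mathbf Y_A\}\big\|_2^2\ \ge0. \tag{4}$$

## 3 Proof Overview: Approximating MAX 4-XOR

Take a random equation on variables $v_1,v_2,v_3,v_4$. Independent rounding fails if, for example, each variable is unbiased under the local distribution while the first three determine the fourth. In that case, revealing the values on $\mathfrak s=\{v_1,v_2,v_3\}$ raises the collision probability of $v=v_4$ from $1/2$ to $1$.

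On a $\gamma$-HDX, Lemma 5.4 says that revealing an *independent* triple raises it by as much on average, up to $O(\gamma)$. The algorithm reveals an independent equation in each of up to $M$ rounds. Collision probabilities never exceed $1$, so the gain in an average round is at most $1/M$. After a random number of rounds, the gain from revealing $\mathfrak s$ is therefore at most $1/M+O(\gamma)$. Each variable of a typical equation is then nearly independent of the other three, and independent rounding succeeds.

## 4 Walks

We need one mixing estimate, for the walk from $\mathfrak s$ to the remaining vertex $v$.

**Lemma 4.1.** *Let $X$ be a $\gamma$-HDX. Let $g:X(k-1)\to\mathbb R^N$ and $f:X(1)\to\mathbb R^N$ satisfy $\|g\|\le R$ and $\|f\|\le1$ pointwise. Then*
$$\mathbb E\langle g(\mathfrak s),f(v)\rangle\le\langle\mathbb E\,g(\mathfrak s),\mathbb Ef(v)\rangle+R\gamma\sqrt k.$$

*Proof.* Consider the martingale $Z_i=\mathbb E[f(v_k)\mid v_1,\dots,v_i]$ for $0\le i\le k-1$. Fix $i\le k-2$, condition on $v_1,\dots,v_i$, and let $A$ be the face they form. By exchangeability, $(v_{i+1},v_k)$ is a random directed edge of the link graph of $A$. Hence $Z_{i+1}=(\mathsf W_Af)(v_{i+1})$, while $Z_i$ is the mean of $f$ in that link. By (1), $\mathbb E\|Z_{i+1}-Z_i\|^2\le\gamma^2$.

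Martingale increments are orthogonal, so $\mathbb E\|Z_{k-1}-Z_0\|^2\le k\gamma^2$. By Cauchy–Schwarz,
$$\mathbb E\langle g(\mathfrak s),f(v)\rangle-\langle\mathbb E\,g(\mathfrak s),\mathbb Ef(v)\rangle=\mathbb E\langle g(\mathfrak s),Z_{k-1}-Z_0\rangle\le R\gamma\sqrt k.\qquad\blacksquare$$

## 5 Approximating Max-$k$-CSP

We use the rounding of [AJT19], with $2k$ levels left over after conditioning.

> **Algorithm 5.1 (Propagation Rounding).**
>
> **Input:** an integer $M\ge1$ and an $L$-local PSD ensemble $\mathbf Y$ with $L\ge k(M+2)$.
>
> 1. Draw $m$ uniformly from $\{1,\dots,M\}$.
> 2. Draw independent faces $\mathfrak a_1,\dots,\mathfrak a_m\sim\Pi_k$, and put $S_m=\mathfrak a_1\cup\dots\cup\mathfrak a_m$.
> 3. Draw values from $\{\mathbf Y_{S_m}\}$, and let $\mathbf Y'$ be $\mathbf Y$ conditioned on them.
> 4. Draw $\eta_j\sim\{\mathbf Y'_j\}$ independently for each $j\in[n]$, and output $\eta$.

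The random constraint $\mathfrak a=\mathfrak s\cup\{v\}$ used in the analysis is independent of the algorithm's choices.

**Theorem 5.2.** *If $X$ is a $\gamma$-HDX, then the ensemble $\mathbf Y'$ in Algorithm 5.1 satisfies*
$$\mathbb E_{\mathbf Y'}\,\mathbb E_{\mathfrak a\sim\Pi_k}\Big\|\{\mathbf Y'_{\mathfrak a}\}-\prod_{j\in\mathfrak a}\{\mathbf Y'_j\}\Big\|_1\le k\left(\frac qM+\gamma\sqrt{kq^{k+1}}\right)^{1/2}. \tag{5}$$

Theorem 1.1 is the following consequence.

**Corollary 5.3.** *Under the hypotheses of Theorem 1.1, set $M=\lceil2k^2q/\varepsilon^2\rceil$ and $L=k(M+2)\le3k^3q/\varepsilon^2$. Run Algorithm 5.1 on an optimal level-$L$ solution. Then $\mathbb E\,\mathsf{SAT}(\eta)\ge\mathsf{OPT}(\mathfrak I)-\varepsilon/2$, and $\mathsf{SAT}(\eta)\ge\mathsf{OPT}(\mathfrak I)-\varepsilon$ with probability at least $1/2$.*

*Proof.* Each term in the parentheses in (5) is at most $\varepsilon^2/(2k^2)$, so the right side is at most $\varepsilon$. The average of $\{\mathbf Y'_{\mathfrak a}\}$ over the conditioning is $\{\mathbf Y_{\mathfrak a}\}$, so (3) holds for $\mathbf Y'$ on average. Given $\mathbf Y'$, the restriction $\eta|_{\mathfrak a}$ has law $\prod_{j\in\mathfrak a}\{\mathbf Y'_j\}$. The probabilities of $\mathcal C_{\mathfrak a}$ under two distributions differ by at most half their $\ell_1$ distance, which proves the first claim. The second is Markov's inequality for $\mathsf{OPT}(\mathfrak I)-\mathsf{SAT}(\eta)\ge0$. $\blacksquare$

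### 5.1 Decoupling a Vertex from Its Constraint

**Lemma 5.4.** *Let $X$ be a $\gamma$-HDX, let $\mathbf Y$ be an $L$-local PSD ensemble, and fix $S\subseteq[n]$ with $|S|\le L-2k$. If $\tilde{\mathfrak s}\sim\Pi_{k-1}$ is independent of $v$, then*
$$\mathbb E\operatorname{col}(v\mid S\cup\mathfrak s)\le\mathbb E\operatorname{col}(v\mid S\cup\tilde{\mathfrak s})+\delta,\qquad\text{where }\delta:=\gamma\sqrt{kq^{k-1}}.$$

*Proof.* Condition on a value of $\mathbf Y_S$ to obtain $\mathbf Y'$, and take the vectors from (2). For $A\in X(k-1)$ and $j\in X(1)$, define
$$Q_A=\sum_{\alpha}\frac{u_{A,\alpha}u_{A,\alpha}^\top}{\|u_{A,\alpha}\|^2},\qquad P_j=\sum_{b\in[q]}u_{j,b}u_{j,b}^\top,$$
where $\alpha$ ranges over the support of $\mathbf Y'_A$. For every such $A$ and $j$, whether or not they form a constraint, (2) gives
$$\langle Q_A,P_j\rangle=\sum_{\alpha,b}\frac{\Pr[\mathbf Y'_A=\alpha,\ \mathbf Y'_j=b]^2}{\Pr[\mathbf Y'_A=\alpha]}=\operatorname{col}'(j\mid A).$$

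For fixed $A$, the vectors $u_{A,\alpha}$ are orthogonal by (2). So $Q_A$ is an orthogonal projection of rank at most $q^{k-1}$, and $\|Q_A\|\le\sqrt{q^{k-1}}$. Also $\|P_j\|\le\sum_b\|u_{j,b}\|^2=1$. Lemma 4.1, applied to $g(A)=Q_A$ and $f(j)=P_j$, yields
$$\mathbb E\operatorname{col}'(v\mid\mathfrak s)\le\langle\mathbb E\,Q_{\mathfrak s},\mathbb EP_v\rangle+\delta=\mathbb E\operatorname{col}'(v\mid\tilde{\mathfrak s})+\delta.$$
Averaging over the value of $\mathbf Y_S$ turns $\operatorname{col}'(j\mid A)$ into $\operatorname{col}(j\mid S\cup A)$. $\blacksquare$

### 5.2 Breaking Correlations: Proof of Theorem 5.2

Draw $\mathfrak a_1,\dots,\mathfrak a_{M+1}$ in advance, and let $\Phi_m=\mathbb E\operatorname{col}(v\mid S_m)\in[0,1]$ for $1\le m\le M+1$. For $m\le M$, apply Lemma 5.4 with $S=S_m$, taking $\tilde{\mathfrak s}$ to be a random $(k-1)$-subset of $\mathfrak a_{m+1}$. Since $S_m\cup\tilde{\mathfrak s}\subseteq S_{m+1}$, the monotonicity in (4) gives
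$$\mathbb E\operatorname{col}(v\mid S_m\cup\mathfrak s)\le\Phi_{m+1}+\delta.$$
Subtract $\Phi_m$, use the identity in (4), and average over $m$:
$$\mathbb E\big\|\{\mathbf Y'_v\mid\mathbf Y'_{\mathfrak s}\}-\{\mathbf Y'_v\}\big\|_2^2\le\frac1M\sum_{m=1}^M(\Phi_{m+1}-\Phi_m)+\delta\le\frac1M+\delta.$$
The vector on the left has $q$ coordinates, so Cauchy–Schwarz gives
$$\mathbb E\big\|\{\mathbf Y'_{\mathfrak a}\}-\{\mathbf Y'_{\mathfrak s}\}\{\mathbf Y'_v\}\big\|_1=\mathbb E\big\|\{\mathbf Y'_v\mid\mathbf Y'_{\mathfrak s}\}-\{\mathbf Y'_v\}\big\|_1\le\sqrt{q/M+q\delta}. \tag{6}$$

Finally, separate the variables one at a time. Tensoring with a distribution preserves $\ell_1$ distance, and taking marginals does not increase it. By the triangle inequality,
$$
\begin{aligned}
\Big\|\{\mathbf Y'_{\mathfrak a}\}-\prod_{i=1}^k\{\mathbf Y'_{v_i}\}\Big\|_1
&\le\sum_{i=2}^k\big\|\{\mathbf Y'_{v_1,\dots,v_i}\}-\{\mathbf Y'_{v_1,\dots,v_{i-1}}\}\{\mathbf Y'_{v_i}\}\big\|_1\\
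&\le\sum_{i=2}^k\big\|\{\mathbf Y'_{\mathfrak a}\}-\{\mathbf Y'_{\mathfrak a\setminus v_i}\}\{\mathbf Y'_{v_i}\}\big\|_1.
\end{aligned}
$$
Each pair $(\mathfrak a\setminus v_i,v_i)$ has the law of $(\mathfrak s,v)$, so (6) bounds the expectation of each term. Since $q\delta=\gamma\sqrt{kq^{k+1}}$, this proves (5), and with it Theorem 1.1. $\blacksquare$

## 6 High-Dimensional Threshold Rank

We first recall splittability from [AJT19]. For positive $\ell_1,\ell_2$ with $\ell_1+\ell_2\le k$, the *swap graph* has the random edge
$$(A,B)=\big(\{v_1,\dots,v_{\ell_1}\},\{v_{\ell_1+1},\dots,v_{\ell_1+\ell_2}\}\big).$$
Write $\mathbb E_{\rm edge}$ for expectation over this pair, and $\mathbb E_{\rm ind}$ for expectation over independent $A\sim\Pi_{\ell_1}$ and $B\sim\Pi_{\ell_2}$. There are orthonormal families $\varphi_i\in L^2(\Pi_{\ell_1})$ and $\psi_i\in L^2(\Pi_{\ell_2})$, and numbers $\lambda_i\in[-1,1]$, such that
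$$\mathbb E_{\rm edge}\,g(A)f(B)=\sum_i\lambda_i\,\mathbb E[g\varphi_i]\,\mathbb E[f\psi_i]\qquad\text{for all }f,g. \tag{7}$$
If $\ell_1=\ell_2$ we take the eigendecomposition, so $\varphi_i=\psi_i$. Otherwise we take the singular value decomposition, so $\lambda_i\ge0$. In both cases, the *threshold rank* of the graph at $\tau>0$ is the number of $i$ with $\lambda_i\ge\tau$.

An instance is *$(\tau,r)$-splittable* if some binary tree with $k$ leaves has the following property. At each internal node, whose two subtrees have $\ell_1$ and $\ell_2$ leaves, the corresponding swap graph has threshold rank at most $r$ at $\tau$.

**Theorem 6.1.** *For a $(\tau,r)$-splittable instance, the left side of (5) is at most*
$$kq^{k/2}\big(\tau+\sqrt{r/M}\big)^{1/2}.$$

If $\tau\le\varepsilon^2/(2k^2q^k)$, the proof of Corollary 5.3 then gives additive error $\varepsilon$ with $O(rk^5q^{2k}/\varepsilon^4)$ levels. This contains [AJT19, Theorem 7.3].

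*Proof.* Fix an internal node and an outcome $\mathbf Y'$. Let $w_{A,\alpha}$ be Gram vectors for the covariance matrix of $\mathbf Y'$, and put $T_A=\sum_\alpha w_{A,\alpha}w_{A,\alpha}^\top$. Then $\|T_A\|\le\sum_\alpha\operatorname{Var}\mathbf 1[\mathbf Y'_A=\alpha]\le1$. For all $A\in X(\ell_1)$ and $B\in X(\ell_2)$, set
$$K(A,B):=\langle T_A,T_B\rangle=\big\|\{\mathbf Y'_A,\mathbf Y'_B\}-\{\mathbf Y'_A\}\{\mathbf Y'_B\}\big\|_2^2.$$
Writing $p_\alpha=\Pr[\mathbf Y'_A=\alpha]$, and using $p_\alpha^2\le p_\alpha$ and (4), we have
$$K(A,B)=\sum_\alpha p_\alpha^2\big\|\{\mathbf Y'_B\mid\mathbf Y'_A=\alpha\}-\{\mathbf Y'_B\}\big\|_2^2\le\operatorname{col}'(B\mid A)-\operatorname{col}'(B\mid\varnothing)\le1. \tag{8}$$

Let $F_i=\mathbb E[\varphi_i(A)T_A]$ and $G_i=\mathbb E[\psi_i(B)T_B]$. Applying (7) entrywise gives $\mathbb E_{\rm edge}K=\sum_i\lambda_i\langle F_i,G_i\rangle$. A term with $\lambda_i<\tau$ is at most $\tau\|F_i\|\|G_i\|$, because $\lambda_i$ can be negative only when $F_i=G_i$. By Cauchy–Schwarz and Bessel's inequality, these terms sum to at most $\tau$.

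The other terms sum to $\mathbb E_{\rm ind}[Kh]$, where $h(A,B)=\sum_{\lambda_i\ge\tau}\lambda_i\varphi_i(A)\psi_i(B)$ satisfies $\mathbb E_{\rm ind}h^2\le r$. Since $K^2\le K$, Cauchy–Schwarz gives
$$\mathbb E_{\rm edge}K\le\tau+\sqrt{r\,\mathbb E_{\rm ind}K}.$$

Now average over $\mathbf Y'$. Let $\Psi_m=\mathbb E\operatorname{col}(B\mid S_m)$, and realize the independent face $A$ as a random subset of $\mathfrak a_{m+1}$. By (8) and (4),
$$\mathbb E_{\mathbf Y'}\mathbb E_{\rm ind}K\le\frac1M\sum_{m=1}^M(\Psi_{m+1}-\Psi_m)\le\frac1M.$$
The pair $(\mathbf Y'_A,\mathbf Y'_B)$ takes at most $q^k$ values. Cauchy–Schwarz and Jensen's inequality therefore give
$$\mathbb E_{\mathbf Y'}\mathbb E_{\rm edge}\big\|\{\mathbf Y'_{A\cup B}\}-\{\mathbf Y'_A\}\{\mathbf Y'_B\}\big\|_1\le\rho:=q^{k/2}\big(\tau+\sqrt{r/M}\big)^{1/2}.$$

Let $D_\ell$ be the left side of (5) with the tested face drawn from $\Pi_\ell$. Then $D_1=0$, and the triangle inequality gives $D_{\ell_1+\ell_2}\le\rho+D_{\ell_1}+D_{\ell_2}$ at each of the $k-1$ internal nodes. Hence $D_k\le k\rho$. $\blacksquare$
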